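\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bu}[1]{^{\bullet #1}}
\newcommand{\Om}[2]{{}^{+}\Omega_{#1}^{#2}(3)}

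\begin{document}

\title[$3$-transposition groups and VOA]{$3$-transposition groups realized by
Ising vectors of $(2B,3C)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the types of $3$-transposition groups generated by the Miyamoto
involutions of a closed set of Ising vectors satisfying the $(2B,3C)$ condition
in a unitary moonshine type vertex operator algebra, leaving four groups
undecided. Apart from these four, a type occurs if and only if
\begin{itemize}
\item[(1)] the least eigenvalue of its diagram is at least $-64$; and
\item[(2)] its Fischer space contains no affine $3$-space.
\end{itemize}
The largest examples outside the infinite families come from a holomorphic
vertex operator algebra of central charge $64$ with automorphism group
$O_{16}^+(2)$, and from one of central charge $85/2$ whose Miyamoto involutions
generate $PSU_9(2)$.
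\end{abstract}

\section{Introduction}

Miyamoto \cite{Mi1} attached an involution $\tau_e$ to every Ising vector $e$ of
a vertex operator algebra (VOA), and a second involution $\sigma_e$ when
$\tau_e$ is trivial. In a moonshine type VOA with a positive definite form, the
$\sigma_e$ are $3$-transpositions, and the groups they generate were classified
by Matsuo \cite{Ma} (see also \cite{JLY}). The $\tau_e$ are in general only
$6$-transpositions, by Sakuma's theorem \cite{Sa}. They are $3$-transpositions
when any two of the Ising vectors generate one of the algebras $U_{2B}$,
$U_{3C}$ of \cite{LYY}. This is the $(2B,3C)$ condition of Chen and Lam
\cite{CL1}, who realized in this way the Weyl groups of type $A$, $D$, $E$
(modulo $\pm1$) and the groups $3^{k}{:}S_n$ with $k=n-1$ or $n-2$; see also
\cite{CL2}. Yamauchi \cite[Problem 6.2]{Ya} asked for more examples and for a
classification. The positivity argument of Matsuo bounds the least eigenvalue of
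the diagram by $-64$, and Hall and Shpectorov \cite{HS} computed this eigenvalue
for all finite $3$-transposition groups. The question is which of the remaining
candidates come from a VOA.

\begin{df}\label{system}
A \emph{$(2B,3C)$-system} is a set $I$ of at least two real Ising vectors in a
unitary moonshine type VOA such that
\begin{enumerate}
\item any two distinct elements of $I$ generate $U_{2B}$ or $U_{3C}$;
\item $\tau_e(I)=I$ for all $e\in I$;
\item the graph on $I$ whose edges are the $3C$ pairs is connected.
\end{enumerate}
We write $\W(I)$ for the subVOA generated by $I$, and $G(I)$ for the group
generated by the $\tau_e$, $e\in I$, acting on $\W(I)$.
\end{df}

The examples of \cite{CL1} are systems in this sense. Our main result is stated
in terms of the types in the Cuypers--Hall classification, which is recalled in
Section~\ref{sec:3tr}.

\begin{thm}\label{main}
Each of the following is the type of $G(I)$ for some $(2B,3C)$-system $I$. Here
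$h\geq0$.
\begin{itemize}
\item[(a)] $2\bu h{:}S_m$ $(h\le5)$, $3\bu1{:}2\bu1{:}S_m$ and
$4\bu h{:}3\bu1{:}S_m$ $(h\le2)$, for all $m\ge4$;
\item[(b)] $2\bu h{:}O^+_{2m}(2)$ $(m\ge4,\ h+m\le8)$, and
$2\bu h{:}O^-_{2m}(2)$, $2\bu h{:}Sp_{2m}(2)$ $(m\ge3,\ h+m\le7)$;
\item[(c)] $4\bu hSU_m(2)'$ $(m\ge3,\ 2h+m\le9)$;
\item[(d)] $S_3$, $3\bu1{:}W(E_n)$ $(n=6,7,8)$ and
$4\bu h{:}(3\cdot\Om6-)$ $(h\le2)$.
\end{itemize}
Conversely, for every $(2B,3C)$-system $I$, the type of $G(I)$ is in
\textup{(a)--(d)} or is one of
\begin{equation}\label{four}
\Om6+,\qquad \Om7+,\qquad P\Omega_8^+(2){:}S_3,\qquad Fi_{22}.
\end{equation}
\end{thm}

In particular, the classification is complete for groups of symplectic type,
which include the Weyl groups: such a group occurs exactly when its least
eigenvalue is at least $-64$. Families (b) and (c) are obtained from two VOAs.

\begin{thm}\label{two}
There are unitary moonshine type framed VOAs $V^O$ and $V^U$, of central charges
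$64$ and $85/2$, in each of which the set $I$ of all real Ising vectors is a
$(2B,3C)$-system. For $V^O$ we have $|I|=32640$ and $G(I)\cong O_{16}^+(2)$. For
$V^U$ we have $|I|=43605$ and $G(I)\cong PSU_9(2)$. Moreover, $V^O$ is
holomorphic and generated by $I$, and $G(I)$ is the full automorphism group of
its real form.
\end{thm}

Two points are left open. We do not decide whether the four groups \eqref{four}
occur. Also, a few types with $h\ge1$ are shared by several groups with the same
diagram, and we realize only one group of each type.

The converse part of Theorem~\ref{main} needs an obstruction that the Gram
matrix does not see. The Fischer space of $3^3{:}2$ has least eigenvalue $-1$,
but we show that it never occurs. The proof uses the anomaly of the cyclic
permutation of $V_{E_8}^{\otimes3}$, found by Bischoff \cite{Bi}. Affine
$3$-spaces are also excluded, for a different reason, in the work of Cuypers,
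Horn, in 't panhuis and Shpectorov \cite{CHPS} on Lie algebras over $\F_2$, and
the four groups \eqref{four} appear there too.

Section 2 collects background material. In Section 3 we extend the lattice
construction of \cite{CL1} to Eisenstein lattices and to affine reflection
groups. The VOAs $V^O$ and $V^U$ are built in Section 4. Section 5 excludes
$3^3{:}2$, and the two theorems are proved in Section 6.

\section{Preliminary}

\subsection{Ising vectors}
All VOAs are simple and unitary \cite{DL,CKLW}. A vector is \emph{real} if it is
fixed by the PCT operator. The real vectors form a VOA over $\R$ with a positive
definite invariant form $\la\ ,\ \ra$. We say that $V$ is of \emph{moonshine
type} if $V_1=0$. Then $V_2$ is a commutative algebra under $ab=a_1b$, and a real
$e\in V_2$ is an Ising vector if and only if $ee=2e$ and $\la e,e\ra=1/4$.

Two Ising vectors generating $U_{2B}$ are orthogonal and commute. The algebra
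$U_{3C}$ has exactly three Ising vectors $e,f,g$. They satisfy
\[
\tau_ef=g,\qquad ef=\tfrac1{32}(e+f-g),\qquad \la e,f\ra=2^{-8},
\]
and the conformal vector is $\frac{32}{33}(e+f+g)$ \cite{LYY}.

\begin{lem}\label{nohalf}
Let $e\ne f$ be real Ising vectors in a moonshine type VOA $V$. If $1/2$ is not
an eigenvalue of $e_1$ on $V_2$, then $e$ and $f$ generate $U_{2B}$ or $U_{3C}$.
\end{lem}

\begin{proof}
The subalgebra of $V_2$ generated by $e$ and $f$ is a Norton--Sakuma algebra
\cite{Sa,IPSS}. In all of these except $2B$ and $3C$, the operator $e_1$ has the
eigenvalue $1/2$. In the $3C$ case the subVOA is isomorphic to $U_{3C}$ by
\cite[Section 3.1]{Zh} and \cite{DZ}.
\end{proof}

The next identity is the standard one behind Norton's inequality (cf.\
\cite{Mi1}).

\begin{lem}\label{norton}
If $V_1=0$ and $a,b,c,d\in V_2$, then
\[
\la a_0b,c_0d\ra=\la ab,cd\ra+\la ac,bd\ra-\la ad,bc\ra .
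\]
\end{lem}

\begin{proof}
Since $a_2d=0$, the left side is $\la b,a_2c_0d\ra=-\la b,(c_0a)_2d\ra$. Now use
$(c_0a)_2=[c_1,a_1]-(ca)_1$.
\end{proof}

\subsection{$3$-transposition groups}\label{sec:3tr}
Let $G$ be generated by a conjugacy class $D$ of $3$-transpositions. The
\emph{diagram} is the graph on $D$ whose edges are the non-commuting pairs. We
write $N$, $k$ and $\rho$ for its size, degree and least eigenvalue. The
\emph{Fischer space} has point set $D$ and lines $\{d,e,ded\}$, for $d,e$
adjacent. The group is of \emph{symplectic type} if no subspace is an affine
plane $AG(2,3)$. The symbol $p\bu h$ denotes a normal subgroup each of whose
cosets meets $D$ in $0$ or $p^h$ points.

\begin{thm}[\cite{CH}; {\cite[Theorem 5.3 and Section 6]{HS}}]\label{CH}
Modulo its center, a finite $3$-transposition group with $|D|>1$ has one of the
types below. We list $\rho$ only where it will be needed.
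\[
\begin{array}{ll|l}
\text{type}&&\rho\\ \hline
2\bu h{:}S_m&m\ge4&-2^{h+1}\\
4\bu h{:}3\bu1{:}S_m&m\ge4,\ h\ge1&-4^{h+1}\\
2\bu h{:}O^+_{2m}(2)&m\ge4&-2^{h+m-2}\\
2\bu h{:}O^-_{2m}(2),\ \ 2\bu h{:}Sp_{2m}(2)&m\ge3&-2^{h+m-1}\\
4\bu hSU_m(2)'&m\ge3&-4^{h+\lfloor m/2\rfloor-1}\\
4\bu h{:}(3\cdot\Om6-)&h\ge1&-4^{h+1}\\
Fi_{22},\ \ P\Omega_8^+(2){:}S_3&&-64\\
Fi_{23},\ \ Fi_{24},\ \ P\Omega_8^+(3){:}S_3&&-352\\
3\bu h\,\Om m\pm&m\ge5&\\
3\bu h{:}S_2,\ \ 3\bu h{:}S_m,\ \ 3\bu h{:}2\bu1{:}S_m&m\ge4,\ h\ge1&\\
3\bu h{:}W(E_7),\ \ 3\bu h{:}W(E_8)&h\ge1&\\
3\bu{2h}{:}(2\times SU_5(2)),\ \ 3\bu{2h}{:}4\bu1{:}SU_3(2)'&h\ge1&
\end{array}
\]
\end{thm}

The type determines the diagram. It determines $G/Z(G)$ when $h=0$, and also for
groups of symplectic type \cite{Ha}. Up to center we have
$\Om5+=W(E_6)=O_6^-(2)$, $\Om5-=SU_4(2)$ and $3\bu2{:}S_2=SU_3(2)'$.

\begin{lem}\label{basic}
Let $I$ satisfy the conditions of Definition~\ref{system}, except that the
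ambient VOA need not be of moonshine type. Then
\begin{enumerate}
\item $I$ is finite, $G(I)$ has trivial center, and $e\mapsto\tau_e$ is a
bijection onto a class of $3$-transpositions of $G(I)$;
\item $\rho\ge-64$;
\item $\omega_I=\frac{64}{64+k}\sum_{e\in I}e$ is the conformal vector of
$\W(I)$, and the central charge is $32N/(64+k)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $I$ is a uniformly separated subset of a sphere in $V_2$, so it is
finite. We have $\tau_{\tau_ef}=\tau_e\tau_f\tau_e$. If $f$ is adjacent to $e$,
then $e$ is the third Ising vector in the subVOA generated by $f$ and $\tau_ef$,
so $\tau_e$ determines $e$. This gives (1). The Gram matrix of $I$ is
$\frac14(1+A/64)$, where $A$ is the adjacency matrix, and (2) follows.

On a line $\{e,f,g\}$ we have $(f+g)_ne=\frac1{32}\omega_ne$ for $n\ge0$. Summing
over the $k/2$ lines through $e$ gives $(\omega_I)_ne=\omega_ne$. Thus
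$\omega-\omega_I$ commutes with $\W(I)$, which proves (3).
\end{proof}

\subsection{Code VOAs}
We identify subsets of a finite set $\Omega$ with functions $\Omega\to\F_2$. Let
$\mathcal F$ be the superalgebra of free fermions $\psi_i$, $i\in\Omega$. Its
Ising vectors $e_i$ generate $T=L(\frac12,0)^{\otimes\Omega}$. We have
$\mathcal F=\bigoplus_{\xi\subset\Omega}\mathcal F^\xi$, where $\mathcal F^\xi$
is the irreducible $T$-module with weight $1/2$ on $\xi$ and $0$ elsewhere. For
an even code $C$ put $V_{C+\xi}=\bigoplus_{\al\in C+\xi}\mathcal F^\al$.

Let $\Pic(C)$ be the group of simple currents of the code VOA $V_C$. These are
the irreducible modules of quantum dimension one \cite{DJX}. If $M\in\Pic(C)$ has
top weight $\mathrm{wt}(M)$, put $q(M)=e^{2\pi i\,\mathrm{wt}(M)}$. Then
$b(M,M')=q(M\boxtimes M')q(M)^{-1}q(M')^{-1}$ is a bicharacter. Permutations of
$\Omega$ preserving $C$ act on $V_C$ by permuting the $\psi_i$. Hence they act on
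$\Pic(C)$, preserving $q$. We use the following facts.

\begin{itemize}
\item[(C1)] \cite{Mi2,LY} The set of coordinates on which $M$ has weight $1/16$
is a word $w(M)\in C^\perp$. The map $w:\Pic(C)\to C^\perp$ is a homomorphism,
with kernel $\{V_{C+\xi}\}\cong\F_2^\Omega/C$. Comparing weights gives
$b(V_{C+\xi},M)=(-1)^{|\xi\cap w(M)|}$.
\item[(C2)] \cite{CKM} If $C'\subset C$, $M\in\Pic(C')$ and $w(M)\in C^\perp$,
then $\mathrm{Ind}\,M=\bigoplus_{\xi\in C/C'}V_{C'+\xi}\boxtimes M$ lies in
$\Pic(C)$. Induction preserves fusion products and $q$.
\item[(C3)] \cite{HKL,LY} If $q=1$ on a subgroup $\mathcal N\le\Pic(C)$, then
$\bigoplus_{M\in\mathcal N}M$ is a simple VOA extending $V_C$. Like every framed
VOA, it is unitary with the $e_i$ real \cite[Section 4]{CGGH}.
\end{itemize}

For an affine space $H$ over $\F_2$, the Reed--Muller code $\RM(r,H)$ consists of
the polynomial functions of degree at most $r$. It is spanned by the flats of
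codimension $r$, which are its words of minimum weight, and its dual is
$\RM(\dim H-r-1,H)$.

\section{Reflection groups and VOA generated by Ising vectors}

\begin{nota}
Let $\zeta=e^{2\pi i/3}$, and let $\mathcal O$ be $\Z$ or $\Z[\zeta]$. Let $R$ be
one of the following Hermitian $\mathcal O$-lattices, with form $(\ |\ )$ linear
in the first variable.
\begin{itemize}
\item For $\mathcal O=\Z$: a root lattice of type $A$, $D$ or $E$, of rank at
least $2$.
\item For $\mathcal O=\Z[\zeta]$: the lattice spanned by the
$\epsilon_i-\zeta^s\epsilon_j$ in $\mathcal O^m$, $m\ge4$, or the Coxeter--Todd
lattice \cite{CS}.
\end{itemize}
In each case the minimum norm is $2$. Let $\Phi$ be the set of vectors of norm
$2$. The inner product of two non-proportional elements of $\Phi$ is zero or a
unit. The reflections $r_\al(\be)=\be-(\be|\al)\al$ generate a $3$-transposition
group $W(R)$. In the Eisenstein cases its type is $3\bu1{:}S_m$ and $\Om6-$,
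respectively.

We let $\zeta$ act on $E_8$ as a fixed point free isometry of order $3$, and put
\[
L=R\otimes_{\mathcal O}E_8,\qquad (r\otimes x,s\otimes y)=((r|s)x,y).
\]
Then $L$ is a positive definite even lattice, and
$M_\al=\al\otimes E_8\cong\sqrt2E_8$ for $\al\in\Phi$.
\end{nota}

\begin{lem}\label{noroots}
The lattice $L$ has no roots.
\end{lem}

\begin{proof}
For $x\in E_8$ define an $\mathcal O$-linear map $\ell_x:E_8\to\mathcal O$ by
$\ell_x(y)=(y,x)$ if $\mathcal O=\Z$, and by
$\ell_x(y)=(\zeta y,x)-\bar\zeta(y,x)$ otherwise. For $0\ne v\in L$ put
$v_x=(1\otimes\ell_x)v\in R$. Summing over the $240$ roots $x$ of $E_8$, we have
$\sum(y,x)^2=60(y,y)$. Hence $\sum(v_x|v_x)$ equals $60(v,v)$ or $90(v,v)$,
respectively. A hyperplane contains at most $126$ roots, so at least $114$ of the
$v_x$ are non-zero. Therefore $90(v,v)\ge228$.
\end{proof}

The VOA $V_{M_\al}^+$ has $256$ Ising vectors of $E_8$-type, permuted simply
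transitively by $\Hom(M_\al,\pm1)$. They are real. The Miyamoto involution of
each is induced by an automorphism of the double cover $\hat L$ lifting
$r_\al\otimes1$ \cite[Proposition 4.12]{LS}.

\begin{lem}
One can choose an Ising vector $e(\al)$ of $E_8$-type in each $V_{M_\al}^+$ so
that $\tau_{e(\al)}e(\be)=e(r_\al\be)$.
\end{lem}

\begin{proof}
For $\mathcal O=\Z$ this is in \cite[Section 3]{CL1}. Otherwise, lift
$1\otimes\zeta$ to an automorphism $\hat\zeta$ of $\hat L$ of order $3$. Since
$\zeta$ fixes no non-zero vector of $E_8/2E_8$, the map $\hat\zeta$ fixes exactly
one of the $256$ vectors. Call it $e(\al)$. Then $\tau_{e(\al)}$ commutes with
$\hat\zeta$, so it permutes the chosen vectors.
\end{proof}

\begin{nota}
Let $\T$ be the circle group, and let $U\le\Hom(E_8,\T)$ be one of the following.
\begin{enumerate}
\item The group of characters $(-1)^{(\cdot,y)}$, where $y$ runs over a totally
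singular $\mathcal O$-submodule of $E_8/2E_8$.
\item For $\mathcal O=\Z$ only, a group of order $3$ whose generator has kernel
$A_8$.
\end{enumerate}
In case (1), $|U|$ can be any power of $2$ up to $16$ if $\mathcal O=\Z$. It can
be $1$, $4$ or $16$ if $\mathcal O=\Z[\zeta]$, because $E_8/2E_8$ is then a
non-degenerate unitary $4$-space over $\F_4$. The non-trivial characters in case
(1) have kernel $D_8$.

The torus $\Hom(L,\T)$ acts on $V_L$ by unitary automorphisms. For $u\in U$ put
$e(\al,u)=t\,e(\al)$, where $t$ is any character with $t(\al\otimes x)=u(x)$.
\end{nota}

\begin{thm}\label{lattice}
The set $I=\{e(\al,u)\mid\al\in\Phi,\ u\in U\}$ is a $(2B,3C)$-system in $\W(I)$.
If $|U|=p^h$, then $G(I)$ has type $p\bu h{:}W(R)$.
\end{thm}

\begin{proof}
Consider $e(\al,u)$ and $e(\be,v)$. If $(\al|\be)=0$, they generate $U_{2B}$.

If $(\al|\be)$ is a unit, we may rescale $\be$ so that it is $-1$. Then
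$M_\al\oplus M_\be\cong A_2\otimes E_8$. A character of this lattice moves the
pair to the standard pair of \cite[Section 3]{CL1}, which generates $U_{3C}$.

If $\al=\be$ and $u\ne v$, the two vectors differ by a character with kernel
$D_8$ or $A_8$. They generate $U_{2B}$ or $U_{3C}$, respectively, by \cite{LYY}.

Next, $\tau_{e(\al,u)}=t\tau_{e(\al)}t^{-1}=t'\tau_{e(\al)}$, where
$t'(y)=t(y-(r_\al\otimes1)y)$. Writing $U$ additively, we obtain
\[
\tau_{e(\al,u)}\,e(\be,v)=e\big(r_\al\be,\ v-u\circ(\be|\al)\big).
\]
So $I$ is closed and connected. It is the class of reflections in the affine
group obtained from $W(R)$ and $U$, which has the stated type.

It remains to see that $\W(I)_1=0$. In case (1), $I\subset V_L^+$ and
Lemma~\ref{noroots} applies. In case (2), let $n$ be the Coxeter number of $R$.
The diagram of $W(R)$ has degree $2(n-2)$, so $k=6n-10$. On
$(V_L)_1=\mathbb C\otimes L$, the operator $e(\al,u)_1$ is $1/16$ times the
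projection onto the span of $M_\al$. The sum of these projections over the
positive roots is $n/2$. Hence $(\omega_I)_1$ acts on $(V_L)_1$ as the scalar
\[
\frac{64}{6n+54}\cdot\frac{3n}{32}=\frac n{n+9}.
\]
By Lemma~\ref{basic} it acts as $1$ on $\W(I)_1$, so that space is zero.
\end{proof}

\section{Framed VOA and Ising vectors}

Lam and Yamauchi \cite{LY} showed that every triply even code of length $16n$
containing the all-one word is the $1/16$-code of a holomorphic framed VOA. This
applies to $\RM(2,\F_2^7)$, but it does not give the weight two vectors that we
need. We shall choose the simple currents equivariantly, so that the required
fusion rules follow from symmetry. Two elementary lemmas are used repeatedly.

\begin{lem}\label{extend}
Let $X$ be an $\F_2$-space of dimension at least $3$, let $0\neq\one\in X$, and
let $A$ be an elementary abelian $2$-group. Suppose that
$\phi:X\setminus\{0,\one\}\to A$ satisfies $\phi(u)\phi(v)=\phi(u+v)$ whenever
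all three values are defined. Then $\phi$ extends to a homomorphism on $X$.
\end{lem}

\begin{proof}
If $u,v$ are independent modulo $\one$, then
$\phi(u)\phi(v)=\phi(u+\one)\phi(v+\one)$. So $\phi(u)\phi(u+\one)$ does not
depend on $u$, and we take it as $\phi(\one)$.
\end{proof}

\begin{lem}\label{invariant}
Let $X_0\le X$ be vector spaces over $\F=\F_2$ or $\F_4$, with
$|X/X_0|\ge4|\F|$. A biadditive map $B:X\times X\to\F_2$ that is invariant under
the pointwise stabilizer of $X_0$ in $GL(X)$ is zero.
\end{lem}

\begin{proof}
Fix $u$. By invariance, $B(u,\cdot)$ is constant outside $X_0+\F u$. This
subgroup has index at least $4$. So its complement generates $X$ and contains a
triple $v,v',v+v'$, which forces the constant to be zero.
\end{proof}

\subsection{Simple currents attached to hyperplanes}
Let $\be$ be an affine space of dimension $5$ over $\F_2$. Consider the Clifford
algebra with generators $c_i$, $i\in\be$, and $c_i^2=1$. For a $3$-flat
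$A\subset\be$, choose affine coordinates on $A$ and let $c_A$ be the product of
the $c_i$, $i\in A$, in lexicographic order. The group $AGL_3(2)$ is perfect, so
it consists of even permutations. Hence $c_A$ does not depend on the coordinates.
The $c_A$ commute and have square $1$.

\begin{lem}\label{clifford}
The group $\Gamma_\be$ generated by the $c_A$ maps isomorphically onto
$\RM(2,\be)$. In particular $-1\notin\Gamma_\be$.
\end{lem}

\begin{proof}
Let $A=P\cup P_1$ and $A'=P\cup P_2$ meet in a $2$-flat $P$. Order $P_1$ and
$P_2$ by translating an order on $P$. Then $c_A=c_Pc_{P_1}$,
$c_{A'}=c_Pc_{P_2}$ and $c_P^2=1$, so $c_Ac_{A'}=c_{A+A'}$.

Put $X=\RM(1,\be)$, and let $a\in X$ be non-constant. Apply Lemma~\ref{extend} to
the affine functions on $\{a=1\}$. This gives a homomorphism
$B(a,\cdot):X\to\Gamma_\be$ such that $B(a,u)$ depends only on $au$, and
$B(a,u)=c_{au}$ when $au$ is a $3$-flat. For non-constant $a,u$ we have
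$B(a,u)=B(u,a)$. So Lemma~\ref{extend} also applies to $a\mapsto B(a,\cdot)$, and
$B$ extends to a symmetric biadditive map on $X\times X$.

For coordinates $x_1,\dots,x_5$ we have $B(x_i,x_i)=B(x_i,\one)$. Hence
$\Gamma_\be$ is generated by the $16$ elements $B(\one,\one)$, $B(x_i,\one)$ and
$B(x_i,x_j)$, $i<j$. It maps onto $\RM(2,\be)$, which has order $2^{16}$.
\end{proof}

\begin{lem}\label{local}
Let $H$ be an affine space of dimension $6$ over $\F_2$, and let $C=\RM(3,H)$.
There is an $AGL(H)$-equivariant homomorphism
\[
\RM(1,H)\to\Pic(C),\qquad\be\mapsto M_{H,\be},
\]
with $w(M_{H,\be})=\be$ and the following property. If $\be$ is a hyperplane,
then $M_{H,\be}$ has top weight $2$, its weight $2$ space is spanned by one
vector $x$, and its weight $3$ space is spanned by the $(e_i)_0x$, $i\in\be$.
\end{lem}

\begin{proof}
Let $\be$ be a hyperplane. Consider the Fock module for $\mathcal F$ in which the
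$\psi_i$ with $i\in\be$ have integral modes. It is an untwisted $V_C$-module,
because $\be\in C^\perp$. Its top level has weight $32/16=2$, and it is the
irreducible module of dimension $2^{16}$ for the Clifford algebra of zero modes.
The non-identity elements of $\Gamma_\be$ have trace zero there. So $\Gamma_\be$
fixes a unique line $\mathbb Cx$. Let $M_{H,\be}$ be the $V_C$-submodule
generated by $x$. This construction is equivariant under $AGL(H)$.

The words of $C$ supported in $\be$ form $C_\be=\RM(2,\be)$. Thus $M_{H,\be}$ is
a sum of pairwise non-isomorphic irreducible $T$-modules indexed by $C/C_\be$,
and it is irreducible (cf.\ \cite{Mi2}). Each summand has quantum dimension
$(\sqrt2)^{32}=|C_\be|$ over $T$, so $M_{H,\be}$ is a simple current. The
$1/2$-words of the summands form $\RM(2+1,H\setminus\be)$, which has minimum
weight $4$. This gives the assertions about weights $2$ and $3$.

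Write $M_\be=M_{H,\be}$, and let $\be,\ga,\be+\ga$ be hyperplanes. By (C1), each
of
\[
M_\be\boxtimes M_\be,\qquad M_\be\boxtimes M_\ga\boxtimes M_{\be+\ga}
\]
has the form $V_{C+\xi}$. The coset $C+\xi$ is fixed by every affine
transformation fixing $\be$ and $\ga$. Apply Lemma~\ref{invariant} with
$X=\RM(1,H)$, $X_0=\la\one,\be,\ga\ra$ and $B(u,v)=|\xi\cap uv|$ mod $2$. We get
$\xi\in\RM(2,H)^\perp=C$, so both products are trivial. Lemma~\ref{extend} now
gives the homomorphism, and it is equivariant.
\end{proof}

\subsection{The VOAs $V^O$ and $V^U$}

\begin{nota}
We treat two cases together.
\begin{itemize}
\item[(O)] $\Omega=\F_2^7$ and $X=\RM(1,\Omega)$. For non-constant $a\in X$ put
$H_a=\{a=1\}$ and $\pi_a(u)=au$.
\item[(U)] $\Omega$ is the projective space of $\F_4^4$, and $X$ is the space of
linear forms. For $0\ne a\in X$ put $H_a=\{a\ne0\}$ and
$\pi_a(u)=\Tr(\bar au)$, where $\Tr$ is the trace from $\F_4$ to $\F_2$.
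\end{itemize}
Thus $|\Omega|=128$ or $85$. Let $\mathcal H$ be the set of all $H_a$. It has
$254$ or $85$ elements. Each $H_a$ is an affine space of dimension $6$ over
$\F_2$, and $\pi_a$ maps $X$ onto $\RM(1,H_a)$, extended by zero to $\Omega$.

Let $D$ be the span of the codes $\RM(1,H)$, $H\in\mathcal H$. Let $C$ be the
even subcode of $D^\perp$, and put $C^H=\RM(3,H)\subset\F_2^\Omega$.
\end{nota}

In case (O), $D=\RM(2,\Omega)$ and $C=\RM(4,\Omega)$. In case (U), $D$ consists
of the functions $v\mapsto\eta(v,v)$, for Hermitian forms $\eta$ on $\F_4^4$. In
both cases the restriction of $D$ to $H$ lies in $\RM(2,H)$, so $C^H\subset C$.

\begin{lem}\label{weights}
The minimum weight of $D$ is $32$, and that of $C$ is at least $6$.
\end{lem}

\begin{proof}
This is standard in case (O). In case (U), forms of rank $1,2,3,4$ give words of
weight $64,32,48,40$. A word $\al\in C$ meets every plane in an even number of
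points. If $p\in\al$, each of the $21$ planes through $p$ therefore contains
another point of $\al$. Each such point lies on $5$ of these planes, so
$|\al|\ge6$.
\end{proof}

We regard $M_{H,\be}$ as an element of $\Pic(C^H)$, by tensoring with the vacuum
module on the coordinates outside $H$. Put
$N_{H,\be}=\mathrm{Ind}\,M_{H,\be}\in\Pic(C)$, and let $\mathcal N$ be the group
generated by all the $N_{H,\be}$.

\begin{prop}\label{glue}
We have $q=1$ on $\mathcal N$, and $w:\mathcal N\to D$ is an isomorphism. The VOA
$V=\bigoplus_{M\in\mathcal N}M=\bigoplus_{\be\in D}V^\be$ is unitary and of
moonshine type. No $(e_i)_1$ has the eigenvalue $1/2$ on $V_2$.
\end{prop}

\begin{proof}
Fix $H_a,H_{a'}\in\mathcal H$. The map
\[
(u,v)\mapsto b\big(N_{H_a,\pi_a(u)},N_{H_{a'},\pi_{a'}(v)}\big)\in\{\pm1\}
\]
is biadditive on $X\times X$. Let $X_0$ be spanned by $a$ and $a'$, together with
$\one$ in case (O). An element of $GL(X)$ fixing $X_0$ pointwise gives a
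permutation of $\Omega$ which preserves $C$ and acts affinely on $H_a$ and
$H_{a'}$. By equivariance and Lemma~\ref{invariant}, the map is trivial. So $b$
is trivial on $\mathcal N$. The group $\mathcal N$ is generated by modules of top
weight $2$, and hence $q=1$ on $\mathcal N$.

If $V_{C+\xi}\in\mathcal N$, then $\xi$ is even because $q=1$, and $\xi\in
D^\perp$ by (C1). So $\xi\in C$, and $w$ is injective. Now (C3) gives the VOA
$V$. By Lemma~\ref{weights}, the vectors of weight at most $2$ in $V^0$ lie in
$T$. For $\be\ne0$, the weights of $V^\be$ are at least $2$, and a vector of
weight $2$ in $V^\be$ has weight $0$ or $1/16$ in every coordinate.
\end{proof}

We denote this VOA by $V^O$ or $V^U$, according to the case.

\subsection{Ising vectors outside the frame}
Fix $H\in\mathcal H$. Let $\xi$ be a function on $H$ such that $\xi\be\in C$ for
all $\be\in\RM(1,H)$; for example, $\xi=0$. Put
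\[
Y^\be=V_{C^H+\xi\be}\boxtimes M_{H,\be},\qquad\be\in\RM(1,H).
\]
By (C2), $V^\be=N_{H,\be}$ is multiplicity free over $V_{C^H}$ and contains
$Y^\be$. Since $\be\mapsto Y^\be$ is a homomorphism, $Y=\bigoplus Y^\be$ is a
subVOA of $V$.

The PCT operator fixes the $e_i$, so it preserves $V_{C^H}$ and $V^\be$. It maps
$Y^\be$ to a submodule isomorphic to its contragredient. As $Y^\be$ is self-dual,
it is preserved.

Let $\be$ be a hyperplane of $H$. Since $\xi\be\subset\be$, the modules $Y^\be$
and $M_{H,\be}$ are isomorphic over $T$. So $Y^\be_2$ is spanned by a real unit
vector $x_\be$. These $126$ vectors and the $e_i$ form a basis of $Y_2$.

\begin{lem}\label{griess}
The signs of the $x_\be$ can be chosen so that, for non-parallel hyperplanes
$\be$ and $\ga$,
\[
x_\be x_\be=\frac14\sum_{i\in\be}e_i,\qquad x_\be x_{\be+\one}=0,\qquad
x_\be x_\ga=\frac1{\sqrt8}\,x_{\be+\ga}.
\]
\end{lem}

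\begin{proof}
The first formula follows from $\la x_\be x_\be,e_i\ra=\la x_\be,e_ix_\be\ra$.
The second holds because the word $\one$ has weight $64$. Put $\delta=\be+\ga$
and write $x_\be x_\ga=\lambda(\be,\ga)x_\delta$. The real number
$\lambda(\be,\ga)$ depends only on the set $\{\be,\ga,\delta\}$.

By Lemma~\ref{local}, $(x_\be)_0x_\ga$ is a combination of the vectors
$(e_i)_0x_\delta$, $i\in\delta$. They are orthogonal and have norm $1/8$. If
$i\notin\be$, then $e_i$ commutes with $x_\be$, so
$(e_i)_2(x_\be)_0x_\ga=0$ and the $i$-th coefficient vanishes. Skew symmetry
gives $(x_\be)_0x_\ga+(x_\ga)_0x_\be=\omega_0(x_\be x_\ga)$. Therefore
\[
(x_\be)_0x_\ga=\lambda(\be,\ga)\sum_{i\in\be\cap\delta}(e_i)_0x_\delta .
\]
If also $\delta=\be'+\ga'$ with $\be',\ga'$ hyperplanes, Lemma~\ref{norton} gives
\begin{equation}\label{cross}
\Big(\frac{|\be\cap\be'\cap\delta|}8-1\Big)\lambda(\be,\ga)\lambda(\be',\ga')
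=\la x_\be x_{\be'},x_\ga x_{\ga'}\ra-\la x_\be x_{\ga'},x_\ga x_{\be'}\ra .
\end{equation}
There are three cases to use.
\begin{itemize}
\item If $\be'=\be$, the intersection has $16$ points, and \eqref{cross} reads
$\lambda^2=\frac14-\lambda^2$. So $\lambda(\be,\ga)=s(\be,\ga)/\sqrt8$ with
$s=\pm1$.
\item If $\be,\ga,\be'$ are independent modulo $\one$, it has $8$ points, and we
get $s(\be,\be')s(\ga,\ga')=s(\be,\ga')s(\ga,\be')$.
\item If $\be'=\be+\one$, it is empty, and we get
$s(\be,\ga)s(\be',\ga')=s(\be,\ga')s(\ga,\be')$.
\end{itemize}
Regard $s$ as a function on those lines of the projective space of $\RM(1,H)$
which miss the point $\one$. The last two cases say:
\begin{itemize}
\item[$(*)$] in any Fano plane, the four lines missing a given point have signs
with product $1$, provided that all four signs are defined.
\end{itemize}

Let $X'$ be a complement to $\one$ in $\RM(1,H)$. Put $s(u,u)=s(u,0)=s(0,u)=1$
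for $u\in X'$. Then $s$ is a symmetric $2$-cocycle on $X'$. Indeed, the cocycle
identity is $(*)$ for independent arguments, and is immediate for dependent ones.
The corresponding extension of $X'$ has exponent $2$, so it splits. We may thus
change signs so that $s=1$ on $X'$.

The remaining lines are $\{u+\one,v+\one,u+v\}$, for distinct non-zero
$u,v\in X'$. Let $t(u,v)$ be the sign of this line. For distinct non-zero
$u,v,r\in X'$, apply $(*)$ to the plane spanned by $u+\one$, $v+\one$, $r+\one$
and to the point $u+v+r+\one$. This gives $t(u,v)t(v,r)t(r,u)=1$. Hence
$t(u,v)=\epsilon(u)\epsilon(v)$ for some signs $\epsilon(u)$. Replacing
$x_{u+\one}$ by $\epsilon(u)x_{u+\one}$ makes $s=1$ everywhere.
\end{proof}

\begin{lem}\label{newising}
For each of the $128$ characters $\chi$ of $\RM(1,H)$, the vector
\[
f_\chi=\frac1{64}\sum_{i\in H}e_i+\frac1{\sqrt{512}}\sum_\be\chi(\be)x_\be
\]
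is a real Ising vector. Here $\be$ runs over the hyperplanes of $H$.
\end{lem}

\begin{proof}
We have $\la f_\chi,f_\chi\ra=\frac1{256}+\frac{126}{512}=\frac14$. Each point of
$H$ lies on $63$ hyperplanes, so the coefficient of $e_i$, $i\in H$, in
$f_\chi f_\chi$ is $\frac2{64^2}+\frac{63}{4\cdot512}=\frac2{64}$. Each
hyperplane $\delta$ is the sum of $124$ ordered pairs of hyperplanes. So the
coefficient of $\chi(\delta)x_\delta/\sqrt{512}$ is
$\frac4{64}+\frac{124}{\sqrt{512}\sqrt8}=2$. Thus $f_\chi f_\chi=2f_\chi$.
\end{proof}

\begin{prop}\label{count}
The set $I$ of all real Ising vectors of $V$ is a $(2B,3C)$-system, and
\[
|\Omega|\,k=64\,(N-|\Omega|).
\]
Moreover, $N\ge32640$ for $V^O$ and $N>10965$ for $V^U$.
\end{prop}

\begin{proof}
Let $f\in I$ be different from all the $e_i$. By Lemma~\ref{nohalf},
$\la f,e_i\ra$ is $0$ or $2^{-8}$. Since $\sum_i\la f,e_i\ra=\la f,\omega\ra=1/4$,
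the vector $f$ forms a $3C$ pair with exactly $64$ of the $e_i$. In particular
$f$ is conjugate to some $e_i$, so $f_1$ has no eigenvalue $1/2$ on $V_2$. By
Lemma~\ref{nohalf}, $I$ satisfies the $(2B,3C)$ condition. It is clearly closed.
It is connected because any two points of $\Omega$ lie in a common $H$. Counting
the edges that meet the frame gives the displayed formula.

Taking $\xi=0$ in Lemma~\ref{newising}, we get $N\ge|\Omega|+128|\mathcal H|$.
This number is $32640$ in case (O) and $10965$ in case (U).

In case (U), identify one $H$ with $\F_4^3$ and take $\xi=\Tr(xyz)$, which has
degree $3$ over $\F_2$. Let $\be\in\RM(1,H)$ and $d\in D$. The sum
$\sum_H\xi\be d\in\F_2$ depends only on the linear part of $\be$ and the
quadratic part of $d|_H$. Scalar multiplication by $\F_4^*$ fixes $\xi$ and that
quadratic part. So the sum is an additive function of the linear part of $\be$
that is invariant under $\F_4^*$, and it therefore vanishes. Also $\xi\be$ is
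even, as it has degree at most $4$. Hence $\xi\be\in C$ for all $\be$.

For $\be=\Tr(x)$, the function $\xi\be$ contains the monomial $x^3yz$, of degree
$4$ over $\F_2$. So $\xi\be\notin C^H$ and $Y^\be\not\cong M_{H,\be}$. The Ising
vectors given by this $\xi$ have a non-zero component in $Y^\be$. They are thus
different from those already counted.
\end{proof}

\section{The group $3^3{:}2$}

The aim of this section is the following theorem.

\begin{thm}\label{noaffine}
No unitary VOA contains distinct real Ising vectors $e_x$, $x\in\F_3^3$, such
that any two generate $U_{3C}$ and $\tau_{e_x}e_y=e_{-x-y}$.
\end{thm}

We shall localize the Miyamoto involutions and compare two computations of the
resulting $3$-cocycle. The localization is a special case of $\alpha$-induction
\cite{LR}. The same way of extracting a $3$-cocycle is used for spin systems in
\cite{EN}.

\subsection{Localized Miyamoto involutions}
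Let $V$ be generated by its weight one space and by real Ising vectors. By
\cite[Theorems 8.3 and 6.8]{CKLW}, $V$ defines a conformal net $\A$ of factors on
the circle $\R\cup\{\infty\}$. By \cite[Theorem 7.1]{CKLW}, every unitary subVOA
defines a subnet, which is a copy of the net of that subVOA. For a real Virasoro
vector $a$, let $\B_a$ be the subnet it generates.

For a real Ising vector $e$, the net $\B_e$ is the even part of the net of one
free fermion $\psi$. For each integer $s$ fix a real test function $\varphi_s$,
supported in $(s-\frac14,s+\frac14)$, with $\psi(\varphi_s)^2=1$. For $s<t$ put
\[
u_e(s,t)=i\,\psi(\varphi_s)\psi(\varphi_t)\in
\B_e\big((s-\tfrac14,t+\tfrac14)\big).
\]
These are self-adjoint unitaries, and $u_e(r,s)u_e(s,t)=i\,u_e(r,t)$.

\begin{lem}\label{string}
On $\A(K)$, where $K=(s+\frac14,t-\frac14)$, we have $\Ad u_e(s,t)=\tau_e$.
\end{lem}

\begin{proof}
The same product of fermions defines an element $u'\in\B_e(K')$, where $K'$ is
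the complementary arc through $\infty$. The representations of $\B_e$ of weight
$0$ and $1/2$ form the Neveu--Schwarz Fock space, and the one of weight $1/16$ is
the Ramond representation (cf.\ \cite{Bo}). The two spin structures differ by a
sign around the circle. So $u_e(s,t)$ and $u'$ agree in the first two
representations and are opposite in the third. That is, $u_e(s,t)=u'\tau_e$.
Finally, $u'$ commutes with $\A(K)$.
\end{proof}

\begin{lem}\label{kernel}
Let $J=(0,3)$. Then $\al_e=\Ad u_e(1,5)$ restricts to an automorphism of $\A(J)$
with $\al_e^2=1$. If $e,f$ generate $U_{3C}$ and $g=\tau_ef$, then on $\A(J)$
\[
\al_e\al_f\al_e=\Ad(v_{e,f})\,\al_g,\qquad
v_{e,f}=\al_e(u_f(1,2))\,u_g(1,2)\in\A(J).
\]
\end{lem}

\begin{proof}
Let $J_0=(0,\frac12)$. Every interval with closure in $J$ can be moved into $J_0$
by a diffeomorphism supported in $J$. Such a diffeomorphism is implemented by a
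unitary in $\B_\omega(J)$. Hence
\[
\A(J)=\A(J_0)\vee\B_\omega(J)=\A(J_0)\vee\B_{\omega-e}(J)\vee\B_e(J).
\]
The map $\al_e$ fixes the first two algebras on the right pointwise. It acts on
the third as $\Ad\psi(\varphi_1)$, which preserves it. This proves the first
assertion.

Since $u_f(4,5)$ commutes with $\A(J)$, we have
$\al_f=\Ad\big(u_f(1,2)u_f(2,4)\big)$ on $\A(J)$, and similarly for $g$. By
Lemma~\ref{string}, $u_e(1,5)$ conjugates $u_f(2,4)$ to $u_g(2,4)$. The formula
follows.
\end{proof}

For a $3C$ pair $e,f$, put $\nu=\al_e\al_f$. By Lemma~\ref{kernel},
$\nu^3=\Ad z$ with $z=v_{e,f}\,\al_g(v_{f,e})$. Since $\A(J)$ is a factor,
$\nu(z)=\kappa z$ for a cube root of unity $\kappa$.

Recall that a homomorphism from a group $P$ to $\mathrm{Out}\,\A(J)$ has an
obstruction class in $H^3(P,\T)=\Hom(H_3(P,\Z),\T)$, which is natural in $P$
\cite{Su}. For $\Z/3\to\mathrm{Out}\,\A(J)$, $1\mapsto\nu$, its value on the
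standard generator of $H_3(\Z/3,\Z)$ is $\kappa$, with the usual sign convention.

\begin{lem}\label{kappa}
The number $\kappa$ is the same for all $3C$ pairs in all such $V$, and
$\kappa\ne1$.
\end{lem}

\begin{proof}
The equation $\nu(z)=\kappa z$ involves only products of the unitaries $u_e$,
$u_f$, $u_g$. So it holds in the net of $U_{3C}$. All ordered pairs of distinct
Ising vectors of $U_{3C}$ are conjugate. Hence $\kappa$ is universal.

We compute it in $V_{E_8}^{\otimes3}$. By \cite[Section 5]{CL1}, this VOA has a
$3C$ pair whose Miyamoto involutions are the transpositions $(1\,2)$ and $(2\,3)$
of the tensor factors. Then $\nu$ is trivial to the left of
$(\frac34,\frac54)$, and by Lemma~\ref{string} it acts as a cyclic permutation to
the right. So $\nu$ represents the twisted sector of that permutation, and
$\kappa$ is its anomaly. For a holomorphic net of central charge $c$, Bischoff
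\cite{Bi} proved that the cyclic permutation of three copies has trivial anomaly
if and only if $24$ divides $c$. Here $c=8$.
\end{proof}

\subsection{A homological relation}

\begin{nota}
Let $E=\F_{27}$, and let $\Gamma$ be the group with generators $t_x$, $x\in E$,
and relations $t_x^2=1$, $t_xt_yt_x=t_{-x-y}$. Let $P$ be the subgroup of words
of even length. The group $S=\F_{27}^*$ acts on $P$ by multiplying the indices.
\end{nota}

\begin{lem}\label{homology}
The group $H_3(P,\Z)$ has no non-zero $S$-invariant element.
\end{lem}

\begin{proof}
The kernel $Z$ of the action of $\Gamma$ on its generators is central, and
$P/Z\cong E$. The group $\Gamma$ is generated by $t_0$ and three further $t_x$,
so $P$ is generated by three elements $t_xt_0$ of order $3$. Hence $Z=[P,P]$, and
$Z$ is a quotient of $\Lambda^2E$.

We use the Lyndon--Hochschild--Serre spectral sequence
$H_p(E,H_q(Z,\Z))$. Its terms in total degree $3$ are $3$-groups and $|S|=26$, so
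taking $S$-invariants is exact. For an elementary abelian $3$-group $A$ we have
$H_2(A,\Z)=\Lambda^2A$. Also $H_3(A,\Z)$ contains $\Lambda^3A$, embedded by the
Pontryagin product, and the quotient is a subquotient of $A\otimes A$
\cite[Section V.6]{Bro}. The composition factors of $H_2(E,\F_3)$ are those of
$\Lambda^2E$ and $E$.

Let $\mu$ generate $S$. Its eigenvalues on $E$ are $\mu^j$ with $j\in\{1,3,9\}$.
On $Z$ they have $j\in\{4,10,12\}$. The exponents that can occur in total degree
$3$ are as follows.
\[
\begin{array}{c|l}
(p,q)&\text{exponents}\\ \hline
(3,0)&13,\text{ or even between $2$ and $18$}\\
(2,1)&\text{odd, or even between $8$ and $24$}\\
(1,2)&\text{odd}\\
(0,3)&\text{$26$ on $\Lambda^3Z$, otherwise even between $8$ and $24$}
\end{array}
\]
So every invariant element comes from $\Lambda^3Z\subset H_3(Z,\Z)$.

The multiplication $P\times Z\to P$ is a homomorphism. The image of
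$z_1\wedge z_2\wedge z_3$ in $H_3(P,\Z)$ is the product under this map of
$[z_1]\in H_1(P,\Z)$ and $z_2\wedge z_3\in H_2(Z,\Z)$. But $[z_1]=0$, since
$Z=[P,P]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noaffine}]
Suppose such vectors exist, and let $V$ be the subVOA they generate. By
Lemma~\ref{kernel}, $t_x\mapsto\al_{e_x}$ defines a homomorphism
$\Gamma\to\mathrm{Out}\,\A(J)$. Let $o:H_3(P,\Z)\to\T$ be the obstruction of its
restriction to $P$. For $x\ne0$, let $\ell_x\in H_3(P,\Z)$ be the image of the
standard generator of $H_3(\Z/3,\Z)$ under $1\mapsto t_xt_0$. By
Lemma~\ref{kappa}, $o(\ell_x)=\kappa$ for all $26$ values of $x$. The sum of the
$\ell_x$ is $S$-invariant, so it is zero by Lemma~\ref{homology}. Thus
$\kappa^{26}=1$. This is impossible, since $\kappa$ has order $3$.
\end{proof}

\begin{cor}\label{clique}
In a $(2B,3C)$-system, a subspace whose points are pairwise adjacent has at most
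$9$ points.
\end{cor}

\begin{proof}
Such a subspace is the triple system of a finite commutative Moufang loop of
exponent $3$. A non-trivial loop of this kind has a central element $z\ne1$
\cite{Br}. If the loop has more than $9$ elements, then $z$ and two suitable
further elements generate a group of order $27$. This subloop is an affine
$3$-space, contrary to Theorem~\ref{noaffine}.
\end{proof}

\section{Classification of the groups}

\begin{prop}\label{necessary}
Let $I$ be a $(2B,3C)$-system. The type of $G(I)$ is in the list
\textup{(a)--(d)} of Theorem~\ref{main} or in \eqref{four}.
\end{prop}

\begin{proof}
We go through Theorem~\ref{CH}. In the first eight rows, the bound $\rho\ge-64$
gives exactly the stated ranges of $h$ and $m$, and it removes $Fi_{23}$,
$Fi_{24}$ and $P\Omega_8^+(3){:}S_3$.

Consider a type $3\bu h\bar G$. The points lying over a point, a line or an
affine plane of $\bar G$ form a subspace of $3^h$, $3^{h+1}$ or $3^{h+2}$
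pairwise adjacent points. By Corollary~\ref{clique}, if $\bar G=S_2$ then
$h\le2$, which gives $S_3$ and $SU_3(2)'$. Otherwise $h\le1$, and $h=1$ forces
$\bar G$ to be of symplectic type. This removes the last row.

It remains to consider $3\bu h\,\Om m\pm$. Let $v$ be the vector of a reflection
in the class, and let $U\subset v^\perp$ be totally isotropic. The reflections in
the vectors of $v+U$ form an affine space of dimension $\dim U$. So the Witt
index of $v^\perp$ is at most $2-h$. For $h=1$ this leaves $\Om5+=W(E_6)$. For
$h=0$ it leaves $\Om5\pm$, $\Om6\pm$ and $\Om7+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $I$ be the system of Proposition~\ref{count}. For $V^O$ we have $N\ge32640$
and $k/N>0.49$. For $V^U$ we have $N>10965$ and $k/N>0.74$. We compare these
bounds with the types allowed by Proposition~\ref{necessary}, whose parameters
are listed in \cite[Section 6]{HS}.

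In (d) and \eqref{four} we have $N\le3510$. In (a) we have $N\le48\binom m2$ and
$k/N<4/m$, so $N>10965$ would give $k/N<1/5$. In (b) we have $k/N\le5/9$, and
$N\le16383$ except for $O_{16}^+(2)$, where $N=32640$. In (c) we have
$N\le10965$ except for $SU_9(2)$, where $(N,k)=(43605,32768)$.

So $V^U$ has type $SU_9(2)$. For $V^O$, the equation $2k=N-128$ excludes
$SU_9(2)$ and leaves $O_{16}^+(2)$. The central charges are $|\Omega|/2$.

Now let $V=V^O$. It is holomorphic because $C=D^\perp$ \cite{LY}. The span of $I$
contains the $e_i$ and, by Lemma~\ref{newising}, a non-zero vector of $V^\be$ for
every $5$-flat $\be$. So $\W(I)$ is a framed VOA with structure codes $(C',D)$,
for some $C'\subset C$. By \cite{LY}, $C'$ contains a code that is self-dual on
$\be$, for each $\be\in D$. For a $5$-flat $\be$, the words of $C$ supported in
$\be$ form the self-dual code $\RM(2,\be)$. Hence $C'$ contains all $3$-flats.
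Thus $C'=C$ and $\W(I)=V$.

An automorphism of the real form of $V$ permutes $I$, so it normalizes $G(I)$. If
it centralizes $G(I)$, then it fixes $I$ pointwise and is trivial. Since every
automorphism of $O_{16}^+(2)$ is inner, the automorphism group is $G(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The converse part is Proposition~\ref{necessary}. Theorem~\ref{lattice} realizes
the types in (a) and (d), since $W(D_m)$ has type $2\bu1{:}S_m$.

For (b) and (c), note that a connected subspace of a system is again a system, if
it has more than one point. Let $U$ be a zero form of dimension $h$, and let $Q$
be a non-degenerate quadratic space over $\F_2$. The transvections in the
non-singular vectors of $U\perp Q$ outside the radical give the types in (b). The
orthogonal groups arise for $\dim Q=2m$, and the symplectic groups for
$\dim Q=2m+1$. The space $U\perp Q$ embeds in the $16$-dimensional space of plus
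type if $Q$ is of plus type and $h+m\le8$. In the other two cases it embeds if
$h+m\le7$. So $V^O$ realizes (b).

Similarly, a unitary space over $\F_4$ of rank $m$, with a radical of dimension
$h$, embeds in the non-degenerate $9$-dimensional one if $2h+m\le9$. So $V^U$
realizes (c).
\end{proof}

The proof of Proposition~\ref{necessary} used only the bound on $\rho$ and the
absence of affine $3$-spaces. This gives the criterion stated in the abstract. We
record two special cases, in which the type determines the group.

\begin{cor}
Let $G$ be a finite $3$-transposition group with trivial center.
\begin{enumerate}
\item If $G$ is of symplectic type, then $G\cong G(I)$ for some $(2B,3C)$-system
$I$ if and only if $\rho\ge-64$.
\item If $G$ has no non-trivial solvable normal subgroup and is not in
\eqref{four}, then $G\cong G(I)$ for some $I$ if and only if, up to center, $G$
is a symmetric group, $O^+_{2m}(2)$ with $m\le8$, $O^-_{2m}(2)$ or $Sp_{2m}(2)$
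with $m\le7$, $SU_m(2)$ with $m\le9$, or $\Om6-$.
\end{enumerate}
\end{cor}

\begin{rem}
The Fischer spaces of the first three groups in \eqref{four} are subspaces of
that of $Fi_{22}$. So a single system with group $Fi_{22}$ would settle all four
cases. By Lemma~\ref{basic}, the four VOAs would have central charges $26$, $39$,
$32$ and $39$. We have neither a construction nor an obstruction for them.
\end{rem}

\end{document}
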